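\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}

\begin{document}

\begin{center}
{\large\bf Flavor and Spin Structure of Octet Baryons at Large $x$\\
from Distribution Amplitudes and the QCD Vacuum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The unpolarized, helicity and transversity distributions of all octet baryons are derived at leading power in $1-x$ and leading order in $\alpha_s$. Neither SU(6) nor SU(3) symmetry is assumed, and the spectators are not treated perturbatively. Each distribution is a quadratic form in two inverse moments of the distribution amplitudes, with coefficients that are vacuum matrix elements independent of the baryon. The flavor limits of the diquark and perturbative QCD (pQCD) models are special cases. The pQCD ratios $1/5$, $2/5$ and $1/2$ for $p$, $\Sigma^0$ and $\Lambda$ rest on asymptotic amplitudes and on a vanishing chiral order parameter. Including the first moments known from lattice QCD changes their central values to less than $0.01$, about $0.26$ and about $0.08$. The vacuum matrix elements cancel almost completely in $s^\Lambda/(u^p-d^p/2)$, which comes out as $2.4\pm0.4$ with the same input, against $2/3$ in SU(3). We also show that each fragmentation function at large $z$ is one third of the corresponding distribution.
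\end{abstract}

\section{Introduction}

Ratios of valence quark distributions near $x=1$ are a standard test of pictures of baryon structure. For the proton, scalar diquark dominance gives $d/u\to0$, while the argument of Farrar and Jackson \cite{FJ,BBS} gives $d/u\to1/5$, usually quoted as the prediction of pQCD. Experiment has not yet settled the limit \cite{JAM}. Ma, Schmidt and Yang \cite{MSY} carried both pictures over to the whole octet. With $q_1$ the dominant and $q_2$ the non-dominant flavor, they found $q_2/q_1\to0$ in the diquark model, and
\begin{equation}
\frac{q_2}{q_1}\to\frac15\ \ (N,\Sigma^\pm,\Xi),\qquad
\frac25\ \ (\Sigma^0),\qquad \frac12\ \ (\Lambda)
\label{old}
\end{equation}
in the pQCD model. They concluded that the $\Lambda$ discriminates best between the two, although it can be reached only through an uncertain reciprocity between distributions and fragmentation functions.

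The numbers in Eq.~(\ref{old}) come from SU(6) wave functions. Other results for hyperons also rest on models, from the bag \cite{BT} to recent contact-interaction Faddeev calculations \cite{Yu}. It has long been known that in QCD the limit $x\to1$ involves the light-cone distribution amplitude (DA) \cite{LB,Mueller}, and wave function models show that an asymmetric DA suppresses the $d$ quark \cite{DFJK}. The explicit QCD treatment \cite{Yuan}, however, takes the spectators to be free quarks. Their transverse momentum integral is then infrared divergent, and only the power $(1-x)^3$ was extracted. Operators describing soft spectators have been introduced for form factors \cite{KV,Wang,Kivel}. In particular, Kivel \cite{Kivel} computed the two-gluon kernel needed below, but found that its convolution in the proton form factor diverges.

In this paper we apply the operator method to quark distributions, where that divergence is absent. The kernel turns out to be a sum of only two products. This leads to a closed formula, Eq.~(\ref{main}), for every valence flavor of every octet baryon. The formula identifies the assumptions behind Eq.~(\ref{old}), relates different baryons without SU(3) symmetry, and can be evaluated with lattice DAs.

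The derivation has the status usual for a leading-order factorization formula: it consists of power counting and tree-level matching. We assume the standard separation of momentum regions, DAs that vanish like $x_1x_2x_3$ at the boundary, and finite vacuum matrix elements. The last property is checked for massive free quarks. An all-order proof is not claimed.

Section 2 derives the formula and its consequences for the flavor and spin structure. Section 3 treats fragmentation and the Drell-Yan process, and Section 4 is a summary.

\section{The Quark Spin and Flavor Structure at Leading Power}

Isospin symmetry is assumed throughout. The strange quark mass is kept to all orders in the non-perturbative matrix elements.

\subsection{Separation of Scales}

Let $p$ and $n$ be null vectors with $n\cdot p=1$, and let the baryon momentum be $p+M_B^2n/2$. Let $\xi_f=\frac12\slashed p\slashed n\,W\psi_f$ be the good component of the quark field, with a Wilson line $W$ running along $n$ to the infinite past. Define helicity amplitudes by $\langle X|\xi_f(0)|B,\lambda\rangle=\sum_hA_{h\lambda}(X)\,u_h(p)$. With a color sum understood, the unpolarized, helicity and transversity distributions are
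\begin{align}
q,\ \Delta q&=\sum_X\delta(1-x-n\cdot P_X)\left(|A_{++}|^2\pm|A_{-+}|^2\right),\nonumber\\
\delta q&=\sum_X\delta(1-x-n\cdot P_X)\,{\rm Re}\,A_{++}A_{--}^* .
\label{def}
\end{align}

Let $m_0$ be a hadronic scale. A spectator of momentum $l$ has $n\cdot l\le1-x$, and therefore $\omega\equiv2p\cdot l\sim m_0^2/(1-x)$. There are three momentum regions: the collinear constituents of the baryon, the soft system $X$, and the lines of virtuality $\mu_h^2\sim\omega$ that connect them. Only the last region is perturbative. Integrating it out replaces $\xi_f$ by a sum of products of a collinear and a soft operator.

The power counting is that of Refs.~\cite{BF,KV,Wang}. The state $X$ contains no collinear particle, so the collinear operator must annihilate the baryon and has at least three quark fields. Quark number then requires at least two soft quark fields. By dimensional analysis and boost invariance, each additional unit of twist costs a factor $m_0/\sqrt\omega\sim\sqrt{1-x}$ in the amplitude. This applies to an extra quark or transverse gluon field, a small spinor component, a transverse derivative or a quark mass.

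The leading operator thus has five quark fields, together with the Wilson lines required by gauge invariance. Its coefficient can be computed with massless quarks of incoming momenta $x_ip$ $(i=1,2,3)$ and outgoing momenta $l_k=\omega_kn/2$ $(k=2,3)$.

\subsection{The Perturbative Kernel}

Quark 1 is annihilated by $\xi_f$. We write $\bar x_i=1-x_i$, $\omega=\omega_2+\omega_3$ and $l=l_2+l_3$, and use the gauge $n\cdot A=0$. On a color singlet each gluon exchange gives $T_i\cdot T_j=-2/3$, and the three-gluon vertex gives zero. All diagrams therefore carry the factor $4g^4/9$, which we omit.

The spectator currents $e_k^\mu=\bar u(l_k)\gamma^\mu u_k$ are transverse, because $\slashed pu_k=0$ and $\bar u(l_k)\slashed n=0$. Let $(j,k)$ be $(2,3)$ or $(3,2)$.

In the first class of diagrams, quark 1 absorbs a gluon from $j$ and then one from $k$. The $\slashed p$ part of the intermediate propagator drops out, leaving
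\begin{equation}
\frac{\slashed p-\slashed l}{-\omega}\,\slashed e_k\,
\frac{\slashed n}{2\bar x_k}\,\slashed e_j\,u_1\,
\frac{1}{x_j\omega_j\,x_k\omega_k}
=\frac{\slashed e_k\slashed e_j\,u_1}{\bar x_k\,x_2x_3\,\omega_2\omega_3\,\omega}.
\label{d1}
\end{equation}

In the second class, line $j$ absorbs the gluon from $k$ and sends a gluon of momentum $r=\bar x_1p-l$ to quark 1. The two orderings on line $j$ give the two terms of the current
\begin{equation}
C^\mu=-\frac{e_2\cdot e_3}{x_k\omega_k}
\left(\frac{n^\mu}{\bar x_1}+\frac{2p^\mu}{\omega}\right),
\qquad r\cdot C=0 .
\end{equation}
The propagator $[g^{\mu\nu}-(r^\mu n^\nu+n^\mu r^\nu)/\bar x_1]/r^2$, with $r^2=-\bar x_1\omega$, annihilates $n_\mu$ and turns $p_\mu$ into $-n^\nu/\bar x_1^2$. Since $(\slashed p-\slashed l)\slashed nu_1=2u_1$, this class gives
\begin{equation}
-\frac{4\,(e_2\cdot e_3)\,u_1}{x_k\,\bar x_1^2\,\omega_k\,\omega^2}.
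\label{d2}
\end{equation}
In Feynman gauge, half of Eq.~(\ref{d2}) comes from the attachment to quark 1 and half from the Wilson line.

Each $e_k$ is a circular polarization vector, and $\slashed e_ku_1=0$ if quarks $k$ and 1 have the same helicity. If the spectators have equal helicities, then $e_2\propto e_3$ and Eqs.~(\ref{d1}) and (\ref{d2}) both vanish. Their helicities must therefore be opposite, and the struck quark carries the helicity of the baryon, as in Ref.~\cite{FJ}.

Let 2 be the spectator antiparallel to quark 1. Then $\slashed e_3\slashed e_2u_1=2(e_2\cdot e_3)u_1$, and the sum of all diagrams is $2(e_2\cdot e_3)\,u_1\,J$, with
\begin{equation}
J=\frac{1}{x_2x_3\bar x_3\,\omega_2\omega_3\,\omega}
-\frac{2}{\bar x_1^2\omega^2}\left(\frac1{x_2\omega_2}+\frac1{x_3\omega_3}\right).
\label{J}
\end{equation}
The parts of $J$ even and odd under $2\leftrightarrow3$ agree, up to conventions, with Eqs.~(30) and (31) of Ref.~\cite{Kivel}.

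Because $1/(\omega_2\omega_3\omega)=(1/\omega_2+1/\omega_3)/\omega^2$, the kernel separates:
\begin{equation}
-J=K\sigma_++K'\sigma_-,\qquad
\sigma_\pm=\frac1{\omega^2}\left(\frac1{\omega_2}\pm\frac1{\omega_3}\right),
\label{sep}
\end{equation}
\begin{equation}
K=\frac{1}{x_2x_3}\left(\frac1{\bar x_1}-\frac1{\bar x_3}\right),\qquad
K'=\frac{x_3-x_2}{x_2x_3\,\bar x_1^2}.
\end{equation}
The baryon thus enters through only two moments of a DA $F(x_1,x_2,x_3)$,
\begin{equation}
\langle F\rangle=\frac1{30}\int[dx]\,KF,\qquad
\langle F\rangle'=\frac1{30}\int[dx]\,K'F,
\label{mom}
\end{equation}
where $[dx]=dx_1dx_2dx_3\,\delta(1-x_1-x_2-x_3)$. For the asymptotic shape $\phi_{as}=120x_1x_2x_3$ they equal 1 and 0.

\subsection{Spectator Operators and Quark Distributions}

We now leave the spectators fully interacting. The Feynman prescription is $\omega_k\to\omega_k-i0$, and $1/(\omega-i0)=i\int_{-\infty}^0dt\,e^{it\omega}$. Hence
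\begin{equation}
\sigma_\pm=i^3\int_{-\infty}^0dt_2\,dt_3\,w_\pm\,e^{i(t_2\omega_2+t_3\omega_3)},
\end{equation}
with $w_+=\min(|t_2|,|t_3|)$ and $w_-=w_+\,{\rm sign}(t_3-t_2)$. A Fierz transformation gives $e_2\cdot e_3\propto\bar u(l_2)\slashed pC\bar u^T(l_3)$, where $C$ is the charge conjugation matrix. For spectator flavors $g,h$, the soft operator multiplying $K$ is therefore
\begin{equation}
O_{gh}^{\,a}=Y^{ai}\epsilon^{ijk}\int_{-\infty}^0dt_2\,dt_3\;w_+\;
\bar g_L^{\,j}(2t_2p)\,\slashed pC\,\bar h_R^{\,kT}(2t_3p).
\label{O}
\end{equation}
The operator $O'_{gh}$ multiplying $K'$ has $w_-$ in place of $w_+$. Here $Y$ is the soft Wilson line along $n$, and the quark fields are joined to the origin by Wilson lines along $p$. No line along $p$ extends to infinity, since the baryon is colorless. These operators do not depend on the baryon.

Let $F_{fgh}(x_1,x_2,x_3)$ be the leading-twist DA of the component $f^\uparrow g^\downarrow h^\uparrow$ of a baryon with positive helicity. Then $A_{-+}=0$, and
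\begin{equation}
A_{++}(X)=c\,\alpha_s^2\sum_{g,h}\langle X|\,
\langle F_{fgh}\rangle\,O_{gh}+\langle F_{fgh}\rangle'\,O'_{gh}\,|0\rangle ,
\label{amp}
\end{equation}
where the number $c$ is common to all baryons and flavors.

The dependence on $x$ follows from boost invariance. Under $p\to\kappa p$, $n\to n/\kappa$, the operators (\ref{O}) are multiplied by $\kappa^{-2}$. For any two of them, $G(y)=\langle0|O_1^\dagger\,\delta(y-n\cdot\hat P)\,O_2|0\rangle$ thus obeys $G(y)=\kappa^{-3}G(\kappa y)$. We may therefore define a scalar product by
\begin{equation}
|c|^2\alpha_s^4\,\langle0|O_1^\dagger\,\delta(1-x-n\cdot\hat P)\,O_2|0\rangle
=(1-x)^3\,(O_1,O_2).
\label{prod}
\end{equation}

For the spin dependence, introduce the flavor antisymmetric and symmetric combinations
\begin{equation}
O_{S,V}=\frac{O_{gh}\mp O_{hg}}{\sqrt2},\qquad
F_{S,V}=\frac{F_{fgh}\mp F_{fhg}}{\sqrt2},
\end{equation}
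and similarly $O'_{S,V}$. For $g=h$ we set $O_V=O_{gg}$, $F_V=F_{fgg}$ and $F_S=0$.

The matrix $\slashed pC$ is symmetric and $\gamma_5\slashed pC$ is antisymmetric. It follows that $O_S$ and $O_V'$ contain the vector $\bar g\gamma_5\slashed pC\bar h^T$, while $O_V$ and $O_S'$ contain the axial vector $\bar g\slashed pC\bar h^T$. The reflection of a transverse axis leaves $p$, $n$ and the vacuum unchanged. The first two operators are even under it and the last two are odd, so the two sets are orthogonal. The reflection also acts in the same way on the helicity states of a quark and of a $\frac12^+$ baryon. Hence $A_{--}$ is Eq.~(\ref{amp}) with the sign of the odd operators reversed.

With $a_D=\langle F_D\rangle$ and $b_D=\langle F_D\rangle'$ for $D=S,V$, Eq.~(\ref{def}) now gives our main result:
\begin{equation}
\boxed{\begin{aligned}
\tfrac12(q+\delta q)&=(1-x)^3\,\|\,a_SO_S+b_VO_V'\,\|^2,\\
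\tfrac12(q-\delta q)&=(1-x)^3\,\|\,a_VO_V+b_SO_S'\,\|^2,\\
\Delta q&=q .
\end{aligned}}
\label{main}
\end{equation}
All factors are taken at a scale of order $\mu_h$, and so vary logarithmically with $1-x$. Evolution to other scales near $x=1$ has the same kernel for all flavors and polarizations.

We denote the vacuum constants $\|O_S\|^2$, $\|O_V\|^2$, $\|O_S'\|^2$, $\|O_V'\|^2$ by $\cS,\cV,\cS',\cV'$. Isospin equates the constants of $uu$ with the flavor symmetric ones of $ud$, and those of $us$ with those of $ds$. For non-strange pairs it also forbids the interference terms, so that
\begin{equation}
q,\ \delta q=(1-x)^3\left[a_S^2\cS+b_V^2\cV'\pm\left(a_V^2\cV+b_S^2\cS'\right)\right].
\label{diag}
\end{equation}

As a check of finiteness, take free spectators of a common mass $m$. We call this the free vacuum. With $y_k=n\cdot l_k$, the phase space is proportional to $dy_kd\omega_k\,\theta(y_k\omega_k-m^2)$, and $|e_2\cdot e_3|^2\propto\omega_2\omega_3$. The norms are proportional to
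\begin{equation}
\int dy_2dy_3\,\delta(1-x-y_2-y_3)\int_{\omega_k>m^2/y_k}\!\!d\omega_2d\omega_3\,
\omega_2\omega_3\,\sigma_\pm^2\ \le\ \frac{(1-x)^3}{24m^4},
\end{equation}
where we used $\sigma_-^2\le\sigma_+^2\le1/(4\omega_2^3\omega_3^3)$. In this vacuum Eq.~(\ref{diag}) holds for all pairs, with $\cS'=\cV'\le\cS=\cV$.

In the form factor, the same test gives a divergent integral over the overall boost of the spectators \cite{Kivel}. Here that boost is fixed by the delta function. Reference \cite{Kivel} also finds that a chirality flip of both spectators generates a term in the DA that vanishes only linearly as $x_2,x_3\to0$. In perturbation theory this is a two-loop effect, beyond our accuracy. If such a term were sizable non-perturbatively, the moments (\ref{mom}) would need an endpoint subtraction.

\subsection{Relation to the Diquark and pQCD Models}

We use the DAs $\Phi_\pm^B$ and $\Pi^B$ of Ref.~\cite{RQCD}, where $\Phi_\pm$ is even or odd under $x_1\leftrightarrow x_3$. A baryon of flavor content $ffh$ has
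\begin{equation}
F_{ffh}=\Phi_++\Phi_-,\qquad F_{hff}=\Phi_+-\Phi_-,\qquad F_{fhf}=-2\Pi,
\end{equation}
with $\Pi=\Phi_+$ for the nucleon. The $\Lambda$ has
\begin{equation}
F_{uds}=\frac{3\Phi_+-\Phi_-}{\sqrt6},\qquad
F_{sdu}=\frac{3\Phi_++\Phi_-}{\sqrt6},\qquad
F_{usd}=-\frac{2\Pi}{\sqrt6},
\end{equation}
and these change sign under $u\leftrightarrow d$. Table 1 follows. The remaining baryons are related by isospin. In particular, $u^{\Sigma^0}=d^{\Sigma^0}=u^{\Sigma^+}/2$ and $s^{\Sigma^0}=s^{\Sigma^+}$.

\begin{center}
Table 1~~The combinations of DAs entering Eq.~(\ref{main})\\[2mm]
\begin{tabular}{|c|c|c|c|c|}\hline
Baryon & $f$ & $gh$ & $F_S$ & $F_V$\\ \hline
$p$ & $u$ & $ud$ & $(3\Phi_++\Phi_-)/\sqrt2$ & $(\Phi_--\Phi_+)/\sqrt2$\\
 & $d$ & $uu$ & 0 & $\Phi_+-\Phi_-$\\ \hline
$\Sigma^+$ & $u$ & $us$ & $(\Phi_++\Phi_-+2\Pi)/\sqrt2$ & $(\Phi_++\Phi_--2\Pi)/\sqrt2$\\
 & $s$ & $uu$ & 0 & $\Phi_+-\Phi_-$\\ \hline
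$\Xi^0$ & $s$ & $su$ & $(\Phi_++\Phi_-+2\Pi)/\sqrt2$ & $(\Phi_++\Phi_--2\Pi)/\sqrt2$\\
 & $u$ & $ss$ & 0 & $\Phi_+-\Phi_-$\\ \hline
$\Lambda$ & $s$ & $du$ & $(3\Phi_++\Phi_-)/\sqrt3$ & 0\\
 & $u$ & $ds$ & $(3\Phi_+-\Phi_-+2\Pi)/\sqrt{12}$ & $(3\Phi_+-\Phi_--2\Pi)/\sqrt{12}$\\ \hline
\end{tabular}
\end{center}

Consider first asymptotic shapes: $\Phi_+=f^B\phi_{as}$, $\Pi^{B\ne\Lambda}=f_T^B\phi_{as}$ and $\Phi_-=\Pi^\Lambda=0$. All $b_D$ vanish. If also $f_T^B=f^B$, then
\begin{align}
\left(\frac du\right)^{p}&=\frac{2\cV_{ud}}{9\cS_{ud}+\cV_{ud}},&
\left(\frac su\right)^{\Sigma^+}&=\frac{2\cV_{ud}}{9\cS_{us}+\cV_{us}},\nonumber\\
\left(\frac us\right)^{\Xi^0}&=\frac{2\cV_{ss}}{9\cS_{us}+\cV_{us}},&
\left(\frac us\right)^{\Lambda}&=\frac{\cS_{us}+\cV_{us}}{4\cS_{ud}}.
\label{asy}
\end{align}
Setting all the constants equal reproduces Eq.~(\ref{old}). The zeros of the diquark model correspond to $\cV\ll\cS_{us}\ll\cS_{ud}$. Both sets of flavor ratios are thus compatible with hard gluon exchange. They differ in what they assume about the vacuum.

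The condition $\cS=\cV$ has a simple meaning. We have
\begin{equation}
\cV-\cS=2\,{\rm Re}\,(O_{gh},O_{hg}).
\label{order}
\end{equation}
Apply the non-anomalous chiral rotation $u_L\to e^{i\theta}u_L$, $d_L\to e^{-i\theta}d_L$. It multiplies $O_{ud}$ and $O_{us}$ by $e^{-i\theta}$, multiplies $O_{du}$ by $e^{i\theta}$, and leaves $O_{su}$ unchanged. The right side of Eq.~(\ref{order}) therefore vanishes in a chirally symmetric vacuum, and in particular to all orders of perturbation theory with $m_u=m_d=0$. In other words, $\cS-\cV$ is an order parameter of chiral symmetry breaking. It enters at leading power, because the spectators remain soft. Even with the asymptotic DA, $d/u=1/5$ holds only if this order parameter vanishes.

\subsection{Results with Lattice Distribution Amplitudes}

To first order in the conformal expansion, the DAs are \cite{RQCD}
\begin{align}
\Phi_+&=\phi_{as}(f^B+\varphi_{11}{\cal P}_{11}),&
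\Phi_-&=\phi_{as}\,\varphi_{10}{\cal P}_{10},\nonumber\\
\Pi^{B\neq\Lambda}&=\phi_{as}(f_T^B+\pi_{11}{\cal P}_{11}),&
\Pi^\Lambda&=\phi_{as}\,\pi_{10}{\cal P}_{10},
\label{conf}
\end{align}
with ${\cal P}_{10}=21(x_1-x_3)$ and ${\cal P}_{11}=7(x_1-2x_2+x_3)$. Beta function integrals give
\begin{equation}
\langle\phi_{as}\,x_1^kx_2^lx_3^m\rangle=
\frac{4\,(k+1)!\,l!\,m!}{(k+l+m+2)!}\left(\frac1{l+m+1}-\frac1{k+l+2}\right).
\label{mono}
\end{equation}
For the monomials $x_1,x_2,x_3$ this is $8/9$, $1/9$, $0$, and the primed moments are $0$, $-1/9$, $1/9$. Hence
\begin{equation}
\langle\Phi_+\rangle=f^B+\tfrac{14}3\varphi_{11},\quad
\langle\Phi_-\rangle=\tfrac{56}3\varphi_{10},\quad
\langle\Phi_+\rangle'=\tfrac73\varphi_{11},\quad
\langle\Phi_-\rangle'=-\tfrac73\varphi_{10},
\end{equation}
and likewise for $\Pi$. The coefficient $56/3$ is large. A value $\varphi_{10}/f^B\approx0.05$ already cancels $\langle\Phi_+-\Phi_-\rangle$ almost completely.

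We take the input from Table IV of Ref.~\cite{RQCD}, at $\mu=2$ GeV and in units of $10^{-3}\,{\rm GeV}^2$. In the order $N,\Sigma,\Xi,\Lambda$, the central values are
\begin{align*}
f^B&=3.29,\ 5.32,\ 6.15,\ 4.75,\\
\varphi_{11}&=0.118,\ 0.200,\ -0.001,\ 0.242,\\
\varphi_{10}&=0.181,\ 0.094,\ 0.361,\ 0.563 .
\end{align*}
In addition, $f_T^{\Sigma,\Xi}=5.15,\ 6.34$, $\pi_{11}^{\Sigma,\Xi}=-0.080,\ 0.399$ and $\pi_{10}^\Lambda=0.237$.

Table 2 gives the resulting moments. The errors shown are lattice errors added in quadrature without correlations. They do not include the truncation in Eq.~(\ref{conf}). The column $q_2/q_1$ uses central values and the free vacuum, the one that gives Eq.~(\ref{old}) for SU(6) wave functions. Its ranges cover $0\le\cS'/\cS\le1$.

\begin{center}
Table 2~~Moments (in $10^{-3}\,{\rm GeV}^2$) and flavor ratios\\[2mm]
\begin{tabular}{|c|c|c|c|c|c||c|c|}\hline
Baryon & $f$ & $a_S$ & $a_V$ & $b_S$ & $b_V$ & $q_2/q_1$ & Eq.~(\ref{old})\\ \hline
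$p$ & $u$ & $10.5(7)$ & $-0.3(3)$ & $0.29$ & $-0.49$ & $0.002$--$0.006$ & $0.2$\\
 & $d$ & 0 & $0.5(5)$ & 0 & $0.70$ & & \\ \hline
$\Sigma^+$ & $u$ & $12.4(6)$ & $-1.1(6)$ & $-0.09$ & $0.44$ & $0.13$ & $0.2$\\
 & $s$ & 0 & $4.5(8)$ & 0 & $0.69$ & & \\ \hline
$\Xi^0$ & $s$ & $20.7(8)$ & $-2.5(8)$ & $0.72$ & $-1.91$ & $0.001$--$0.002$ & $0.2$\\
 & $u$ & 0 & $-0.6(7)$ & 0 & $0.84$ & & \\ \hline
$\Lambda$ & $s$ & $16.3(8)$ & 0 & $0.22$ & 0 & $0.08$--$0.09$ & $0.5$\\
 & $u$ & $4.6(6)$ & $-0.5(6)$ & $0.55$ & $1.19$ & & \\ \hline
\end{tabular}
\end{center}

We draw three conclusions.

{\it Flavor ratios.} For the nucleon and the $\Xi$, gluon exchange by itself gives nearly the diquark value zero. The ratio for the $\Lambda$ falls from $1/2$ to $0.08\pm0.03$, while that for the $\Sigma^0$ is $0.26\pm0.12$. At the central values it is the $\Sigma$, and no longer the $\Lambda$, that differs most from the diquark model.

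{\it A relation between baryons.} The $V$ terms cancel in $u^p-d^p/2$, which leaves the same spectator channel as in $s^\Lambda$. Equation (\ref{diag}) then gives
\begin{equation}
\frac{s^\Lambda}{u^p-d^p/2}=\frac23\,
\frac{\langle3\Phi_+^\Lambda+\Phi_-^\Lambda\rangle^2}{\langle3\Phi_+^N+\Phi_-^N\rangle^2}\;
\frac{1+\epsilon_\Lambda\,\cS'_{ud}/\cS_{ud}}{1+\epsilon_N\,\cS'_{ud}/\cS_{ud}},
\qquad \epsilon=\frac{b_S^2}{a_S^2}.
\label{rel}
\end{equation}
Here $\epsilon_\Lambda\approx2\times10^{-4}$ and $\epsilon_N\approx7\times10^{-4}$, so the last factor is within $1\%$ of unity for any $\cS'/\cS<15$. It is exactly one if each $q$ is replaced by $q+\delta q$. With essentially no knowledge of the vacuum we obtain
\begin{equation}
\frac{s^\Lambda}{u^p-d^p/2}=2.4\pm0.4 .
\label{num}
\end{equation}
Asymptotic shapes would give $\frac23(f^\Lambda/f^N)^2\approx1.4$, and SU(3) symmetry gives $2/3$.

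{\it Transversity.} The strange quark of any $\Sigma$ has
\begin{equation}
\frac{\Delta s}{s}=1,\qquad
\frac{\delta s}{s}=-\frac{1-\epsilon\,\cV'_{ud}/\cV_{ud}}{1+\epsilon\,\cV'_{ud}/\cV_{ud}},
\qquad\epsilon=\frac{b_V^2}{a_V^2}\approx0.02 .
\end{equation}
For $\cV'\le\cV$ this gives $-1\le\delta s/s\le-0.95$. Helicity and transversity are then both nearly maximal, with opposite signs. For the proton with the asymptotic DA, Eq.~(\ref{diag}) gives $\delta d=-d$ and $\delta u=u-d$ in any vacuum.

Higher conformal terms can shift these numbers considerably. For example, Eq.~(\ref{mono}) gives weight $35/2$ to the next odd polynomial, $\frac{63}2(x_1-3x_2+x_3)(x_1-x_3)$. Lattice determinations of the full shape, now appearing for the $\Lambda$ \cite{LPC}, can be inserted directly in Eq.~(\ref{mom}).

The suppression of $d/u$, however, does not rely on the truncation. Put $\rho=\langle\Phi_-^N\rangle/\langle\Phi_+^N\rangle$. Omitting the $b$ terms, we have
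\begin{equation}
\frac du=\frac{2\,t^2\,\cV_{ud}}{\cS_{ud}+t^2\,\cV_{ud}},\qquad t=\frac{1-\rho}{3+\rho}.
\end{equation}
For $\cV\le\cS$ this is at most $1/25$ over the whole range $1/2\le\rho\le5/3$. Splitting $K$ into parts even and odd under $x_1\leftrightarrow x_3$ shows that $\rho$ is the average of
\begin{equation}
H=\frac{(x_1+x_3)\,\Phi_-}{(x_1-x_3)\,\Phi_+}
\qquad\mbox{with weight}\qquad
\frac{(x_1-x_3)^2\,\Phi_+}{x_1x_2x_3\,\bar x_1\bar x_3}.
\end{equation}
The weight is non-negative for a non-negative DA.

Take for instance $F_{uud}=x_1^{1+\gamma}x_3\,G(x_2)$, with any $G\ge0$ and $0\le\gamma\le1$. Then $H=\tanh(\gamma\eta)/\tanh\eta$ with $\eta=\frac12\ln(x_1/x_3)$, and so $\gamma\le\rho\le1$. The ratio of the mean values of $x_1$ and $x_3$ is $1+\gamma/2$, and the lattice value $0.400/0.290$ \cite{RQCD} gives $\gamma=0.76$. This agrees with $\rho=0.88\pm0.12$ from Eq.~(\ref{conf}). Evolution reduces $\rho$ only very slowly, since $\varphi_{10}/f^N\propto\alpha_s^{20/81}$ for three flavors \cite{LB}.

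The smallest entries of Table 2 should not be read as predictions for present data. Where the leading coefficient nearly cancels, corrections in $\alpha_s$ and $1-x$ will dominate up to very large $x$. These include the helicity-antiparallel term $(1-x)^5\ln^2(1-x)$ \cite{ABDY}. We therefore expect $\Delta d/d$ to approach 1 much later than SU(6) normalizations suggest.

\section{Fragmentation and the Drell-Yan Process}

The relation (\ref{rel}) involves the $\Lambda$, which is studied most easily through fragmentation. Reciprocity relations are usually obtained from perturbation theory or by assuming an analytic continuation in $x$ \cite{GL,DLY}. At the accuracy of Eq.~(\ref{main}), one can be derived with non-perturbative spectators.

The fragmentation function $D_f^B(z)$ is defined by the amplitude $\langle BX|\bar\xi_f(0)|0\rangle$, with $n\cdot P_X=1/z-1\simeq1-z$ and with the Wilson line running to the infinite future. The diagrams are the conjugates of those in Section 2.2, with $\omega_k-i0$ replaced by $-\omega_k-i0$. Since $J$ is homogeneous in the $\omega_k$ and the DAs are real, the same moments $a_D$ and $b_D$ appear, up to an overall sign.

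Because $1/(\omega+i0)=-i\int_0^\infty dt\,e^{it\omega}$, the new soft operators $\tilde O$ differ from Eq.~(\ref{O}) in three ways: the quark fields are conjugated, they lie at $t_k>0$, and $Y$ points to the future. No question of time ordering arises for either set of operators. Indeed, the points $2tp$ and $\lambda n$ on the two rays have $t\lambda>0$, so their separation $(2tp-\lambda n)^2=-4t\lambda$ is spacelike.

These three changes are precisely the action of the CPT operator $\Theta$. Thus $\tilde O=\Theta O\Theta^{-1}$, up to a common phase. Since $\Theta$ is antiunitary and leaves $\hat P^\mu$ and the vacuum invariant,
\begin{equation}
(\tilde O_1,\tilde O_2)=(O_1,O_2)^* .
\end{equation}
The coefficients in Eq.~(\ref{main}) are real, so the norms are unchanged. Each of $q$ and $D$ contains one helicity sum and one helicity average. The quark color is summed in $q$ but averaged in $D$. We conclude that, at leading power and leading order,
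\begin{equation}
D_f^B(z)=\tfrac13\,q_f^B(z),
\label{rec}
\end{equation}
and the same holds for the helicity and transversity functions. All ratios in Section 2, including Eq.~(\ref{num}), therefore apply to fragmentation.

A test without flavor tagging is also possible. In $e^+e^-$ annihilation through a photon, with $Q^2(1-z)\gg m_0^2$, the yield of baryon $B$ at large $z$ is $\sigma_B\propto\sum_fe_f^2D_f^B$. Keeping only the terms $a_S^2\cS$, Table 2 gives
\begin{equation}
\sigma_p:\sigma_{\Xi^-}:\sigma_\Lambda\simeq
444\,\cS_{ud}:429\,\cS_{us}:(264\,\cS_{ud}+106\,\cS_{us}).
\end{equation}
The omitted terms are below $3\%$ in the free vacuum. Eliminating the two constants yields the estimate
\begin{equation}
\sigma_\Lambda\simeq0.6\,\sigma_p+0.25\,\sigma_{\Xi^-}.
\end{equation}
With SU(3) symmetric DAs the coefficients would be $1/6$ and $5/6$.

Finally, Ref.~\cite{MSY} proposed the ratio of Drell-Yan cross sections for $\Sigma^+$ and $\Sigma^-$ beams on an isoscalar target. In the valence region of the beam it is
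\begin{equation}
T_V=\frac{4+\kappa_sR}{1+\kappa_sR},\qquad
R=\left(\frac su\right)^{\Sigma^+},\qquad
\kappa_s=\left(\frac{2\bar s}{\bar u+\bar d}\right)^{N}.
\end{equation}
The dominant terms in Table 2 give $R\simeq0.13\,\cV_{ud}/\cS_{us}$. At large $x$, $T_V$ thus measures a ratio of vacuum constants. A value close to 4 would not be evidence against hard gluon exchange. The $\Sigma$ is the natural place to measure $\cV_{ud}$, since its coefficient in the nucleon nearly cancels.

\section{Summary}

At leading power in $1-x$ and leading order in $\alpha_s$, the three twist-two quark distributions of every octet baryon are given by Eq.~(\ref{main}) and Table 1. The fragmentation functions follow from Eq.~(\ref{rec}). The baryon enters through two moments of its DAs, and the spectators through constants of the vacuum.

The ratios $1/5$, $2/5$ and $1/2$ are the special case of SU(6) symmetric DAs and a vacuum with unbroken chiral and flavor symmetry. The lattice first moments lower these ratios strongly for $N$, $\Xi$ and $\Lambda$. They also give $s^\Lambda/(u^p-d^p/2)=2.4\pm0.4$, almost independently of the vacuum. For the strange quark of the $\Sigma$ they imply opposite signs of helicity and transversity, unless $\cV'$ greatly exceeds $\cV$.

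We have not computed the vacuum constants themselves, the $O(\alpha_s)$ corrections, or the power corrections. The last may be large at accessible $x$, as they are in the related decay $\Lambda_b\to\Lambda$ \cite{Wang}. The numerical values also carry the error of truncating the conformal expansion, whereas Eqs.~(\ref{main}), (\ref{rel}) and (\ref{rec}) do not depend on that truncation.

\end{document}
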